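\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\setlist{topsep=5pt,itemsep=3pt}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Hv}{\mathcal H_{\mathrm{vac}}}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ii}{\mathrm i}

\title{A short proof of the structure theorem\\ for JT boundary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Xu's theorem on Jackiw--Teitelboim gravity with
free bosons of lowest weights above one half: each boundary algebra is a
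noninjective type $\mathrm{II}_\infty$ factor whose commutant is the other
one. Macdonald's product formula writes the vector of a word in the fields
as an integral over polygons. Reflecting the polygon yields locality, the
trace and the commutant together. Noninjectivity follows because the
potential in the Hamiltonian is a commutator and also dominates the fields.
The same argument shows that the Hamiltonian generates a maximal injective
subalgebra.
\end{abstract}

\section{Introduction}\label{sec:intro}

Jackiw--Teitelboim (JT) gravity with matter attaches a von Neumann algebra
to each of its two boundaries. It is generated by a Hamiltonian and by
gravitationally dressed matter fields. Penington and Witten \cite{PW} and
Kolchmeyer \cite{K} argued that these algebras are type
$\mathrm{II}_\infty$ factors and that each is the commutant of the other;
see also the Lorentzian derivation in \cite{PW2}. For free bosons, Xu
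\cite{Xu} recently turned this picture into a theorem about bounded
operators, and discovered that the factors are not hyperfinite.

This paper gives a much shorter proof of the whole of
\cite[Theorem 1.1]{Xu}. Three parts of the original argument are no longer
needed. The first is the proof of locality through singular endpoint
conditions, Trotter products and mixed left--right Wick limits
\cite[Sections 5--6]{Xu}; a linear change of variables in one integral
replaces it. The second is the joint diagonalization of the two
Hamiltonians \cite[Section 7]{Xu}; we never analyse the left Hamiltonian.
The third is the chain of kernel, Fock space and Fourier estimates behind
noninjectivity \cite[Sections 11--14]{Xu}; one commutator identity replaces
it. We do not treat the weight threshold or the high energy limit, which
are separate results of \cite{Xu}.

Several ideas come from earlier work. From \cite{Xu} we take the
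definitions, the annihilation estimate with its cancellation of the length
dependence, the factorization through powers of the potential, and the use
of a Hilbert algebra and of a conditional expectation. That reflection
symmetry of Euclidean amplitudes should give the commutant and the trace is
the idea of \cite{PW}. The last step in our proof of factoriality is
Kolchmeyer's positivity argument \cite{K}. The kernel in Macdonald's
formula is that of the classical Kontorovich--Lebedev convolution \cite{Y}
and is Yang's triangle amplitude \cite{Yang}. Our polygon coordinates are
Penner's \cite{Pe}; related integrals without matter occur in \cite{GS}.
Positive commutators for repulsive potentials go back to Putnam, Kato and
Lavine \cite{Ka,La}. Proving maximal injectivity with non-normal central
states is the method of Boutonnet and Carderi \cite{BC}; see also
\cite{Oz}.

\subsection*{Main results}

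Fix $\phi_b>0$ and a nonempty, at most countable set of species $a$ with
weights $d_a>1/2$. Let $\F$ be the symmetric Fock space over
$\bigoplus_aL^2(\R_+,dp)$, and let $\Hh=L^2(\R_x;\F)$.
Section~\ref{sec:model} recalls the Hamiltonian $H_R$, the reflection $J$,
and the dressed Wick primaries $O_{i,R}$, $i\in\mathcal P$, of dimensions
$\lambda_i$. Put $H_L=JH_RJ$ and
\[
 M_R=\{e^{-tH_R},\ e^{-tH_R}O_{i,R}e^{-t'H_R}:t,t'>0,\ i\in\mathcal P\}'',
 \qquad M_L=JM_RJ.
\]
For $s>0$ write
\[
 E(s)=\frac{s^2}{4\phi_b},\qquad
 d\mu(s)=\frac{s\sinh(2\pi s)}{\pi^2}\,ds .
\]

\begin{theorem}[Xu]\label{thm:main}
With these data:
\begin{enumerate}[label=(\arabic*)]
\item Each form $e^{-tH_R}O_{i,R}e^{-t'H_R}$ with $t,t'>0$ extends to a
bounded operator, which is the strong-$*$ limit of its momentum cutoffs.
For $t=t'=\varepsilon\downarrow0$ the norm is $O(\varepsilon^{-\lambda_i})$.
\item $M_R'=M_L$ and $M_L'=M_R$. In particular, bounded operators at
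opposite boundaries commute, and $H_R$ and $H_L$ commute strongly.
\item $M_R$ carries a faithful normal semifinite trace $\tau$ with
$\tau(f(H_R))=\int f(E(s))\,d\mu(s)$ for all Borel $f\ge0$. Moreover
$\Hh=L^2(M_R,\tau)$, and $J$ is the adjoint map of this $L^2$ space.
\item $M_R$ and $M_L$ are type $\mathrm{II}_\infty$ factors, their traces
are unique up to scale, and their nonzero corners of finite trace are type
$\mathrm{II}_1$ factors.
\item If $\xi_\beta$ is the vector in the matter vacuum sector with energy
wavefunction $e^{-\beta E(s)}$, then
$\langle\xi_\beta,y\xi_\beta\rangle\to\tau(y)\in[0,\infty]$ as
$\beta\downarrow0$, for every positive $y\in M_R$.
\item Neither factor is injective, and none of their nonzero corners of
finite trace is hyperfinite.
\end{enumerate}
\end{theorem}

We deduce (4) and (6) from the following statement, which is not in
\cite{Xu}.

\begin{theorem}[Maximal injectivity]\label{thm:maximal}
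The abelian algebra generated by $H_R$ is the only injective von Neumann
subalgebra of $M_R$ that contains the spectral projections of $H_R$.
\end{theorem}

\subsection*{Notation}

We take inner products linear in the second slot, and write $\ii$ for the
imaginary unit. A constant $C$ may depend on the fields in question and on
fixed exponents. The recurring symbols are these.
\begin{center}
\begin{tabular}{@{}ll@{}}
$\Omega,\ Q,\ \Hv$ & Fock vacuum, total momentum, $L^2(\R)\otimes\Omega$\\
$W,\ L,\ S$ & potential, Hamiltonian in the right gauge, $(2L)^{1/2}$\\
$X_i,\ V_i$ & Wick primary, its dressing in the right gauge\\
$M,\ A,\ \mathscr J$ & $M_R$, the algebra of $H_R$, and $J$, in the right gauge\\
$R(\psi),\ \mathfrak A,\ \Lambda$ & function of $L$ defined by $\psi$, algebra of words, vacuum map
\end{tabular}
\end{center}

\subsection*{Proof outline}

A unitary change of gauge turns $2\phi_bH_R$ into $L=\frac12k^2+W$, with
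$k=-\ii\partial_x$ and $W=(Q+2)e^{-x}$. A field $V$ of dimension $\lambda$
satisfies
\[
 \pm V\le Ct^{-\lambda}(1+tW)^{2r}\qquad\text{for all }t>0,\ r>\lambda .
\]
Small $t$ gives the heat bound.

Next we form words in the fields and in functions of $L$ whose vacuum
wavefunctions have compact support. The vector $\Lambda(w)$ of a word is an
absolutely convergent integral over polygons, and a reflection of the plane
gives $\mathscr J\Lambda(w)=\Lambda(w^*)$. These vectors are dense, so the
words form a Hilbert algebra. This proves (2), (3) and (5).

Finally, $W=\ii[L,k]$. In a finite energy corner, a conditional expectation
onto an injective subalgebra containing the functions of $L$ sends $W$ to
a positive element of trace zero. It therefore kills $W$ and its powers.
Letting $t\to\infty$ in the field bound shows that it kills every field.
This gives Theorem~\ref{thm:maximal}.

\section{Preliminaries and the model}\label{sec:model}

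The model is that of \cite[Sections 2--3]{Xu}.

\subsection{Matter and its reflection}

Let $Q=d\Gamma(p)$, and let $D_t$ be the second quantization of
$f(p)\mapsto e^{t/2}f(e^tp)$. In the summand of species $a$ put
\[
 g_a(p)=\frac{p^{d_a-1/2}}{\sqrt{\Gamma(2d_a)}},\qquad
 \epsilon_a(u)=e^{-up}g_a\quad(u>0).
\]
The Laguerre functions $e^{-p}L_n^{2d_a-1}(2p)g_a$ form an orthogonal basis
of this summand. Let $\theta$ be the antiunitary involution that multiplies
the $n$th of them by $(-1)^n$. Let $\Theta$ be its second quantization, and
set $(J\Psi)(x)=\Theta\Psi(x)$. For $u=(1+z)/(1-z)$, the Laguerre generating
function reads
\[
 \epsilon_a(u)=(1-z)^{2d_a}\sum_{n\ge0}z^ne^{-p}L_n^{2d_a-1}(2p)g_a .
\]
Replacing $z$ by $-z$ gives
\begin{equation}\label{eq:theta}
 \theta\epsilon_a(u)=u^{-2d_a}\epsilon_a(1/u).
\end{equation}

\subsection{Wick primaries}\label{sub:primaries}

Take a nonempty finite multiset of species, list it as $a_1,\dots,a_n$, and
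write $d_j=d_{a_j}$. Give the simplex $\{p_j>0,\ \sum p_j=1\}$ the weight
$\prod p_j^{2d_j-1}$. For each $m\ge0$, consider the polynomials of degree
at most $m$ on the simplex that are orthogonal to all polynomials of lower
degree and are symmetric in equal species. Choose a real orthonormal basis
of this space. The countable set $\mathcal P$ indexes all the resulting
basis elements. Extend the element with index $i$ to a homogeneous
polynomial $P_i=\sum_{|\mathbf k|=m}c_{\mathbf k}\prod p_j^{k_j}$ on $\R^n$.
The corresponding primary and its dimension are
\[
 X_i=N_i\sum_{\mathbf k}c_{\mathbf k}
      :\!\prod_{j=1}^n\bigl(a^*(\ii^{k_j}p^{k_j}g_{a_j})
                           +a(\ii^{k_j}p^{k_j}g_{a_j})\bigr)\!:\,,
 \qquad \lambda_i=m+\sum_jd_j .
\]
The value of the normalization $N_i>0$ will play no role. We regard $X_i$
as a symmetric form on the vectors of bounded total momentum; see
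Lemma~\ref{lem:field}. Its $\nu$th \emph{momentum cutoff} is obtained by
replacing every $g_a$ with $\ind_{[1/\nu,\nu]}g_a$.

For $h>0$, the wavefunction of $e^{-hQ}X_i\Omega$ is a nonzero multiple of
$e^{-h\sum p_j}P_i(\mathbf p)\prod p_j^{d_j-1/2}$. Polynomials are dense on
the simplex, and the Laplace transform in $\sum p_j$ is injective. Hence
\begin{equation}\label{eq:stateop}
 \|e^{-hQ}X_i\Omega\|=Ch^{-\lambda_i},\qquad
 \{e^{-hQ}X_i\Omega:h>0,\ i\in\mathcal P\}^\perp=\C\Omega .
\end{equation}

\subsection{The right gauge}

Put $W=(Q+2)e^{-x}$. Let $L$ be the positive operator of the closed form
$\frac12\|\partial_x\Psi\|^2+\|W^{1/2}\Psi\|^2$. With
$(U\Psi)(x)=D_{x/2}\Psi(x)$, the canonical operators are
\[
 H_R=\frac{ULU^*}{2\phi_b},\qquad O_{i,R}=UV_iU^*,\qquad
 V_i(x)=(2e^{-x})^{\lambda_i}X_i .
\]
From now on we conjugate everything by $U^*$, which acts trivially on
$\Hv$. Thus $M=U^*M_RU$, $A=\{e^{-tL}:t>0\}''$ and $\mathscr J=U^*JU$.
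The reflection $\mathscr J$ acts at length $x$ by
$\Theta_x=D_{-x/2}\Theta D_{x/2}$. The dilation $D_t$ sends $\epsilon_a(u)$
to $e^{td_a}\epsilon_a(e^tu)$, so \eqref{eq:theta} becomes
\begin{equation}\label{eq:thetax}
 \Theta_x\epsilon_a(u)=(\kappa/u^2)^{d_a}\epsilon_a(\kappa/u),
 \qquad \kappa=e^{-x}.
\end{equation}

\subsection{Bessel functions}

Let $L_0=-\frac12\partial_x^2+2e^{-x}$ and
$\zeta_s(x)=2K_{2\ii s}(4e^{-x/2})$. The function $\zeta_s$ is real and
$|\zeta_s|\le\zeta_0$. We use three classical facts. First, the
Kontorovich--Lebedev transform
\[
 \widehat\psi(s)=\int_\R\zeta_s(x)\psi(x)\,dx
\]
extends to a unitary from $L^2(\R)$ onto $L^2(\mu)$ that carries $L_0$ to
multiplication by $s^2/2$ \cite{Y}. Its inverse is
$\check f=\int f(s)\zeta_s\,d\mu(s)$. Second, put
\begin{gather*}
 h=e^{(\ell-x-y)/2},\qquad h'=e^{(y-x-\ell)/2},\qquad
 h''=e^{(x-y-\ell)/2},\\
 I(x,y,\ell)=e^{-2(h+h'+h'')}.
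\end{gather*}
Macdonald's formula \cite[10.32.18]{DLMF}, with integration variable
$4h''$, states that
\begin{equation}\label{eq:macdonald}
 \frac12\int_\R I(x,y,\ell)\zeta_s(x)\,dx=\zeta_s(y)\zeta_s(\ell).
\end{equation}
Third, for $d>0$ \cite[6.576.4]{GR},
\begin{equation}\label{eq:gamma}
 \int_\R e^{-dx}\zeta_s(x)\zeta_{s'}(x)\,dx
 =\frac{|\Gamma(d+\ii s+\ii s')\Gamma(d+\ii s-\ii s')|^2}{4^d\,\Gamma(2d)}>0 .
\end{equation}

On the fibre $Q=q$, the operator $L$ is $L_0$ translated by
$\log\frac{q+2}2$. Hence, with $S=(2L)^{1/2}$, the map $f\mapsto f(S)$
identifies $L^\infty(\mu)$ with $A$. The vector $\xi_\beta$ is
$\check f\otimes\Omega$ for $f=e^{-\beta E}$.

\subsection{Hilbert algebras and injectivity}\label{sub:vN}

A \emph{Hilbert algebra} is a $*$-algebra $\mathfrak B$ with an inner
product such that $\|b^*\|=\|b\|$,
$\langle b_1b_2,b_3\rangle=\langle b_2,b_1^*b_3\rangle$, left
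multiplications are bounded, and products span a dense subspace. Let $N$
be the von Neumann algebra generated by the left multiplications on the
completion, and let $J_0$ extend the involution. Then $N'=J_0NJ_0$.
Moreover $N$ has a faithful normal semifinite trace $\tau$ for which
$\mathfrak B\to N$ extends to a unitary from the completion onto
$L^2(N,\tau)$. This unitary carries the action of $N$ to left
multiplication and $J_0$ to the adjoint map
\cite[Part I, Chapters 5--6]{Di}.

A von Neumann algebra $N$ is \emph{injective} if unital completely positive
maps into $N$ extend from any unital $C^*$-algebra to any larger one.
Abelian, type I and hyperfinite algebras are injective, and injectivity
passes from $N$ to $N\bar\otimes B(\ell^2)$ \cite[Chapters XV--XVI]{T}.
A unital completely positive map that fixes a subalgebra pointwise is a
bimodule map over it. Finally, if a faithful normal semifinite trace
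remains semifinite on a von Neumann subalgebra $N$, there is a
trace-preserving normal conditional expectation $\E_N$ onto $N$
\cite[Proposition V.2.36]{T}. On $L^2$ it is the orthogonal projection onto
$L^2(N)$.

\section{Bounded heat regularizations}\label{sec:bounds}

We bound the fields by the potential, and then the potential by the
Hamiltonian.

\begin{lemma}\label{lem:field}
Let $V=V_i$, $\lambda=\lambda_i$ and $r>\lambda$. For all $t>0$ and
$x\in\R$,
\begin{equation}\label{eq:field}
 \bigl\|(1+tW(x))^{-r}\,V(x)\,(1+tW(x))^{-r}\bigr\|\le Ct^{-\lambda},
\end{equation}
with $C$ independent of $t$ and $x$. The momentum cutoffs obey the same
bound, and for fixed $t$ and $x$ they converge to this operator in norm.
\end{lemma}

\begin{proof}
For an $n$-particle vector $\phi$, Cauchy--Schwarz in the first variable
and symmetry give
\[
 \|a(f)\phi\|^2\le\|p^{-1/2}f\|^2\,n\int p_1|\phi|^2
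 =\|p^{-1/2}f\|^2\,\|Q^{1/2}\phi\|^2 .
\]
Summing over $n$ gives the inequality on $D(Q^{1/2})$. Let
$\Pi_\rho=\ind_{[0,\rho]}(Q)$. On $\Pi_\rho\F$ the annihilator $a(p^kg_a)$
acts as $a(\ind_{[0,\rho]}p^kg_a)$, and it maps $\Pi_\rho\F$ into itself.
Since $d_a>1/2$, its norm there is at most
\[
 C\Bigl(\rho\int_0^\rho p^{2d_a+2k-2}\,dp\Bigr)^{1/2}=C'\rho^{d_a+k}.
\]
The field $X_i$ is a finite sum of normally ordered monomials of total
dimension $\lambda$. Hence $\|\Pi_\rho X_i\Pi_\rho\|\le C\rho^\lambda$.
The cutoffs satisfy the same bound, and they converge in norm on
$\Pi_\rho\F$ because the weighted one-particle norms converge.

The projection $\pi_\sigma=\ind_{[0,\sigma]}(tW(x))$ lies under $\Pi_\rho$
for $\rho=\sigma e^x/t$. The powers of $e^x$ therefore cancel:
\[
 \|\pi_\sigma V(x)\pi_{\sigma'}\|\le Ct^{-\lambda}\max(\sigma,\sigma')^\lambda .
\]
Insert $(1+tW(x))^{-r}=\int_0^\infty\pi_\sigma\,r(1+\sigma)^{-r-1}d\sigma$
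on both sides of $V(x)$. The double integral converges because $r>\lambda$.
This proves \eqref{eq:field}, and dominated convergence proves the last
assertion.
\end{proof}

Let $\mathcal S$ be the set of Borel functions $f$ on $(0,\infty)$ such
that $(1+s)^Nf(s)$ is bounded for every $N$.

\begin{lemma}\label{lem:heat}
For $r,t>0$,
\begin{equation}\label{eq:heat}
 \|(tW)^re^{-tL}\|\le(r/e)^re^{r^2t/6}.
\end{equation}
The operator $W^r(c+L)^{-r-1}$ is bounded for $c>r^2/6$. In particular
$W^rf(S)$ is bounded for every $f\in\mathcal S$.
\end{lemma}

\begin{proof}
Work in a fibre of $Q$, and let $b$ be standard Brownian motion. The
Feynman--Kac formula \cite[Theorem 6.2]{Si} reads
\[
 (e^{-tL}\psi)(x)=\mathbb E\Bigl[
   \exp\Bigl(-W(x)\int_0^te^{-b_u}du\Bigr)\psi(x+b_t)\Bigr].
\]
By Jensen's inequality the inner integral is at least $te^{-\bar b}$, where
$\bar b=t^{-1}\int_0^tb_u\,du$ is a centred Gaussian of variance $t/3$.
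Since $z^re^{-z}\le(r/e)^r$,
\[
 |((tW)^re^{-tL}\psi)(x)|
 \le(r/e)^r\,\mathbb E\bigl[e^{r\bar b}\,|\psi(x+b_t)|\bigr].
\]
Minkowski's inequality gives \eqref{eq:heat}. For the second assertion use
$\Gamma(r+1)(c+L)^{-r-1}=\int_0^\infty t^re^{-ct}e^{-tL}dt$.
\end{proof}

For any finite list of fields, fix $r$ larger than their dimensions and put
\[
 B=(1+W)^r,\qquad Z_i=B^{-1}V_iB^{-1}.
\]
By Lemma~\ref{lem:field}, $Z_i$ is a bounded decomposable self-adjoint
operator, and $V_i$ extends to a form on $D(B)$. For $f,g\in\mathcal S$,
the form $f(S)V_ig(S)$ is thus given by the bounded operator
\begin{equation}\label{eq:sandwich}
 f(S)V_ig(S)=(B\bar f(S))^*\,Z_i\,Bg(S).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Heat operators are of the form $f(S)$ with $f\in\mathcal S$, so
\eqref{eq:sandwich} is the required extension. The cutoffs of $Z_i$ are
self-adjoint and uniformly bounded, and they converge at each $x$. They
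therefore converge strongly, and the sandwiches converge strong-$*$.
For $t\le1$, \eqref{eq:field} and \eqref{eq:heat} give
\[
 \|e^{-tL}V_ie^{-tL}\|
 \le Ct^{-\lambda_i}\|(1+tW)^re^{-tL}\|^2\le C't^{-\lambda_i}.\qedhere
\]
\end{proof}

Note the identity
\begin{equation}\label{eq:move}
 e^{-tL}\bigl[f(S)V_ig(S)\bigr]e^{-t'L}
 =f(S)\bigl[e^{-tL}V_ie^{-t'L}\bigr]g(S).
\end{equation}
Letting $t,t'\downarrow0$ shows that $f(S)V_ig(S)\in M$. Every element of
$\mathcal S$ is a product of two others. Hence $Bf(S)B$ has a bounded
closure, and each longer product $f_n(S)V_{i_n}\cdots V_{i_1}f_0(S)$ with
$f_j\in\mathcal S$ is a product of operators \eqref{eq:sandwich}. It too
belongs to $M$.

\section{Inversion of the matter fields}\label{sec:inversion}

We compute the action of $\Theta_x$ on a Euclidean product of primaries.
Throughout this section $\kappa=e^{-x}$ and $z^*=\kappa/z$, coordinatewise
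for tuples. The first lemma is the familiar covariance of Rankin--Cohen
brackets \cite{Co}, in several variables.

\begin{lemma}\label{lem:covariance}
Let $P=P_i$, with $n,m,d_j$ as in Section~\ref{sub:primaries}, and let
$\mathbf 1=(1,\dots,1)$. If $u>0$ and $F$ is smooth near $u^*\mathbf1$, then
\begin{equation}\label{eq:covariance}
 P(\partial)\Bigl[\prod_j(\kappa/z_j^2)^{d_j}F(z^*)\Bigr]_{z=u\mathbf1}
 =(-1)^m(\kappa/u^2)^{\lambda_i}\,(P(\partial)F)(u^*\mathbf1).
\end{equation}
\end{lemma}

\begin{proof}
Let $F_w(z)=\prod_j(z_j+w_j)^{-2d_j}$. With rising factorials, put
$P^\flat(z)=\sum c_{\mathbf k}\prod_j(2d_j)_{k_j}z_j^{k_j}$. Then
\begin{equation}\label{eq:flat}
 P(\partial)F_w(z)=(-1)^mF_w(z)\,
 P^\flat\Bigl(\frac1{z_1+w_1},\dots,\frac1{z_n+w_n}\Bigr).
\end{equation}
On the other hand, $P(\partial)F_0(z)$ is a constant multiple of
$\int_{\R_+^n}P(\mathbf p)e^{-z\cdot\mathbf p}\prod p_j^{2d_j-1}d\mathbf p$.
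Its derivatives of order less than $m$ vanish at $z=\mathbf1$: each factors
into a radial integral and the inner product on the simplex of $P$ with a
monomial of lower degree. By \eqref{eq:flat}, $P^\flat$ vanishes to order
$m$ at $\mathbf1$. As $P^\flat$ is homogeneous of degree $m$, this forces
$P^\flat(z+\mathbf1)=P^\flat(z)$. Hence $P^\flat$ is invariant under all
translations along $\mathbf1$.

Take $F=F_w$ with all $w_j>0$. The bracket in \eqref{eq:covariance} is then
a constant multiple of $F_{w^*}(z)$, and
\[
 \frac1{u+w_j^*}=\frac1u-\frac{\kappa}{u^2}\,\frac1{u^*+w_j}.
\]
Thus \eqref{eq:covariance} follows from \eqref{eq:flat} and the translation
invariance and homogeneity of $P^\flat$. For general $F$, the difference of
the two sides is a finite sum
$\sum b_{\mathbf k}\partial^{\mathbf k}F(u^*\mathbf1)$. It vanishes on every
$F_w$, and the functions $w\mapsto\prod_j(u^*+w_j)^{-k_j}$ are linearly
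independent. Hence every $b_{\mathbf k}$ is zero.
\end{proof}

It is convenient to allow the index $i=0$, with $X_0=V_0=1$,
$P_0=N_0=1$, $\lambda_0=0$ and an empty list of species. Take
$i_1,\dots,i_n\in\mathcal P\cup\{0\}$ and distinct $u_1,\dots,u_n>0$.
Call each entry in the species list of $i_j$ a \emph{leg} of the $j$th
field. Give each leg $\alpha$ its own variable $z_\alpha$, and let
$a_\alpha$ and $d_\alpha$ be its species and weight. Define
\begin{equation}\label{eq:wick}
 F(z)=\sum_\pi\prod_{\{\alpha,\beta\}\in\pi}
   \frac{\delta_{a_\alpha a_\beta}}{|z_\alpha-z_\beta|^{2d_\alpha}}
   \prod_{\alpha\text{ unpaired}}a^*(\epsilon_{a_\alpha}(z_\alpha))\,\Omega .
\end{equation}
Here $\pi$ runs over the partial pairings in which paired legs belong to
different fields. For each $j$, apply $N_{i_j}P_{i_j}(-\ii\partial)$ in the
variables of the $j$th field, and then set those variables equal to $u_j$.
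Call the resulting vector $Y(i_1,u_1;\dots;i_n,u_n)$. By construction it is
unchanged when the pairs $(i_j,u_j)$ are permuted.

\begin{lemma}\label{lem:inversion}
If $h_j>0$ and $u_j=h_j+\dots+h_n$, then
\begin{equation}\label{eq:product}
 e^{-h_nQ}X_{i_n}\cdots e^{-h_1Q}X_{i_1}\Omega=Y(i_1,u_1;\dots;i_n,u_n).
\end{equation}
Moreover,
\begin{equation}\label{eq:inversion}
 \Theta_xY(i_1,u_1;\dots;i_n,u_n)
 =\prod_j(\kappa/u_j^2)^{\lambda_{i_j}}\;Y(i_1,u_1^*;\dots;i_n,u_n^*).
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:product} is defined by Lemma~\ref{lem:field},
and the identity is Wick's theorem. Indeed, a creator with wavefunction
$\ii^kp^kg_a$ in the $j$th field, moved to the far left, acquires the
wavefunction $(-\ii\partial_u)^k\epsilon_a(u)$ at $u=u_j$. Its contraction
with an annihilator of the same species and order $l$, at a position
$u'<u$, is
\[
 (-\ii)^l\,\ii^k\int_0^\infty p^{k+l}e^{-(u-u')p}g_a(p)^2\,dp
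 =(-\ii\partial_{u'})^l(-\ii\partial_u)^k(u-u')^{-2d_a}.
\]
One performs this computation with momentum cutoffs. They are removed on
the left of \eqref{eq:product} by Lemma~\ref{lem:field}, and on the right
by dominated convergence.

Equation \eqref{eq:thetax} and the identity
$|z^*-w^*|=\kappa|z-w|/(zw)$ give, term by term in \eqref{eq:wick},
\[
 \Theta_xF(z)=\prod_\alpha(\kappa/z_\alpha^2)^{d_\alpha}\,F(z^*).
\]
Since $\Theta_x$ is antilinear and $P_i$ is real, $\Theta_x$ changes
$P_i(-\ii\partial)$ into $(-1)^mP_i(-\ii\partial)$. Apply
Lemma~\ref{lem:covariance} to one field at a time. Its sign cancels this
one, which proves \eqref{eq:inversion}.
\end{proof}

\section{The polygon formula}\label{sec:polygon}

This section contains the main step, the identity
$\mathscr J\Lambda(w)=\Lambda(w^*)$.

\subsection{The triangle kernel}

For $\psi\in C_c^\infty(\R)$ put $R(\psi)=\widehat\psi(S)$. We have
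$\widehat\psi\in\mathcal S$, because $(s^2/2)^N\widehat\psi$ is the
transform of $L_0^N\psi$ and $|\zeta_s|\le\zeta_0$. Also
$R(\psi)^*=R(\bar\psi)$. The functions $\zeta_s$ are distinct and nonzero,
so countably many $\widehat\psi$ separate the points of $(0,\infty)$ and
have no common zero. Hence the operators $R(\psi)$ generate $A$ and have no
common kernel.

\begin{lemma}\label{lem:triangle}
For $\Psi\in\Hh$, with $h=e^{(\ell-x-y)/2}$,
\begin{equation}\label{eq:triangle}
 (R(\psi)\Psi)(x)=\frac12\iint\psi(\ell)\,I(x,y,\ell)\,e^{-hQ}\Psi(y)\,dy\,d\ell .
\end{equation}
The kernel satisfies
\begin{equation}\label{eq:kernelbound}
 \bigl\|B(x)\,I(x,y,\ell)e^{-hQ}\,B(y)\bigr\|
 \le C\exp\Bigl(-2e^{-\ell/2}\cosh\frac{x-y}2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $z=(Q+2)h$. Then $W(x)=zh'$, $W(y)=zh''$ and
$Ie^{-hQ}=e^{-z-2h'-2h''}$. The operator in \eqref{eq:kernelbound} is
therefore at most
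\[
 (1+z)^{2r}(1+h')^r(1+h'')^re^{-z-2h'-2h''}\le Ce^{-h'-h''}.
\]
This is \eqref{eq:kernelbound}. By Young's inequality, the right side of
\eqref{eq:triangle} defines a bounded operator.

For $\chi\in C_c^\infty(\R)$, Fubini and \eqref{eq:macdonald} show that
$\frac12\iint I(x,y,\ell)\psi(\ell)\chi(y)\,dy\,d\ell$ has transform
$\widehat\psi\widehat\chi$. This proves \eqref{eq:triangle} for $Q=0$.
The fibre $Q=q$ is obtained by subtracting $\log\frac{q+2}2$ from $x$ and
$y$. That multiplies $h$ by $\frac{q+2}2$ and fixes $h'$ and $h''$, so it
multiplies $I$ by $e^{-hq}$.
\end{proof}

\subsection{Words and the vacuum map}

A \emph{word} is an operator
\begin{equation}\label{eq:word}
 w=R(\psi_n)V_{i_n}R(\psi_{n-1})\cdots V_{i_1}R(\psi_0),
 \qquad n\ge0,\quad\psi_j\in C_c^\infty(\R),\quad i_j\in\mathcal P\cup\{0\}.
\end{equation}
Since $V_0=1$ is allowed, the linear span $\mathfrak A$ of the words is a
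$*$-subalgebra of $M$. It generates $M$. Indeed, any $y\in\mathfrak A'$
commutes with $A$. For $T=e^{-tL}V_ie^{-t'L}$, equation \eqref{eq:move}
then gives $R(\psi)[y,T]R(\chi)=0$ for all $\psi$ and $\chi$, so $[y,T]=0$.

We have $R(\psi_0)\xi_\beta=e^{-\beta E(S)}(\psi_0\otimes\Omega)$. As
$\beta\downarrow0$ this tends to $\psi_0\otimes\Omega$ in the graph norm of
every power of $L$, and hence in that of $B$ by Lemma~\ref{lem:heat}.
Therefore
\[
 \Lambda(w)=\lim_{\beta\downarrow0}w\xi_\beta
\]
exists for every $w\in\mathfrak A$. This defines a linear map with
$\Lambda(w'w)=w'\Lambda(w)$ and $\Lambda(R(\psi))=\psi\otimes\Omega$.
For the word \eqref{eq:word},
\begin{equation}\label{eq:Lambda}
 \Lambda(w)=B^{-1}\,\overline{BR(\psi_n)B}\,Z_{i_n}\cdots
            \overline{BR(\psi_1)B}\,Z_{i_1}\,B(\psi_0\otimes\Omega).
\end{equation}

\subsection{Reflecting the polygon}

\begin{proposition}\label{prop:reflection}
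For every $w\in\mathfrak A$, $\mathscr J\Lambda(w)=\Lambda(w^*)$.
\end{proposition}

\begin{proof}
It suffices to treat a word \eqref{eq:word} with $n\ge1$, since the case
$n=0$ is immediate. Insert \eqref{eq:triangle} for each factor of
\eqref{eq:Lambda}. The $j$th factor has input length $x_j$, output length
$x_{j+1}$ and third length $\ell_j$, where $x_{n+1}=x$. The variables $x_1$
and $\ell_j$ stay in compact sets, and the $Z_i(x_j)$ are uniformly bounded.
By \eqref{eq:kernelbound}, the norm of the integrand is at most
$C\prod_j\exp\bigl(-c\cosh\frac{x_{j+1}-x_j}2\bigr)$ for some $c>0$. The
multiple integral thus converges absolutely in $\F$.

Put $h_j=e^{(\ell_j-x_j-x_{j+1})/2}$ and $u_j=h_j+\dots+h_n$, with
$u_{n+1}=0$. Since $\frac12d\ell_j=dh_j/h_j$, equation \eqref{eq:product}
gives, for almost every $x$,
\begin{equation}\label{eq:fan}
 \Lambda(w)(x)=\int\psi_0(x_1)\prod_{j=1}^n
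   \psi_j(\ell_j)I(x_{j+1},x_j,\ell_j)\;\mathcal Y\;
   \prod_{j=1}^n\frac{dx_j\,du_j}{h_j},
\end{equation}
where
\[
 \mathcal Y=\prod_{j=1}^n(2e^{-x_j})^{\lambda_{i_j}}\;Y(i_1,u_1;\dots;i_n,u_n).
\]

Introduce the plane vectors
\[
 v_0=(1,0),\qquad v_j=e^{x_j/2}(u_j,1)\quad(1\le j\le n+1),
\]
and write $[j,k]=|\det(v_j,v_k)|$, with indices modulo $n+2$. For fixed $x$
the vectors $v_0$ and $v_{n+1}=(0,e^{x/2})$ are fixed. The others range
over the open positive quadrant, ordered by $u_1>\dots>u_n$. We have
\[
 [0,j]=e^{x_j/2},\qquad [j,k]=e^{(x_j+x_k)/2}|u_j-u_k|\qquad(1\le j,k\le n+1).
\]
In particular $[j,j+1]=e^{\ell_j/2}$ for $0\le j\le n$, if we set
$\ell_0=x_1$. Since $d^2v_j=\frac12e^{x_j}dx_j\,du_j$, the measure in
\eqref{eq:fan} is
\[
 \prod_{j=1}^n\frac{dx_j\,du_j}{h_j}
 =\frac{2^ne^{x/2}}{[0,1][1,2]\cdots[n,n+1]}\,d^2v_1\cdots d^2v_n .
\]
The product of the factors $I$ is $e^{-2\Sigma}$, where
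\[
 \Sigma=\sum_{j=1}^n\Bigl(h_j+\frac{e^{-x_j}+e^{-x_{j+1}}}{h_j}\Bigr)
       =\sum_{j=0}^{n+1}\frac{[j-1,j+1]}{[j-1,j]\,[j,j+1]} .
\]
To check the second equality, evaluate the terms on the right. The term
$j=0$ is $u_1=\sum h_j$. The terms $j=1$ and $j=n+1$ are $e^{-x_1}/h_1$ and
$e^{-x_{n+1}}/h_n$. Each remaining term is $e^{-x_j}(1/h_{j-1}+1/h_j)$.
We obtain the polygon formula
\begin{equation}\label{eq:polygon}
 \Lambda(w)(x)=2^ne^{x/2}\int e^{-2\Sigma}\,
   \prod_{j=0}^n\frac{\psi_j(2\log[j,j+1])}{[j,j+1]}\;
   \mathcal Y\;d^2v_1\cdots d^2v_n .
\end{equation}

Now let $\sigma(\alpha,\beta)=(e^{-x/2}\beta,\,e^{x/2}\alpha)$. This linear
map has determinant $-1$, preserves the quadrant, and exchanges $v_0$ with
$v_{n+1}$. In our coordinates it acts by
\[
 u_j\longmapsto\kappa/u_j,\qquad
 e^{-x_j}\longmapsto(\kappa/u_j^2)\,e^{-x_j}\qquad(\kappa=e^{-x}).
\]
By \eqref{eq:inversion}, $\Theta_x\mathcal Y$ is therefore $\mathcal Y$
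evaluated at $\sigma v_1,\dots,\sigma v_n$.

Apply $\Theta_x$ to \eqref{eq:polygon}, which also conjugates each
$\psi_j$, and substitute $v_j'=\sigma v_{n+1-j}$. The domain, the Lebesgue
measure and $\Sigma$ are preserved. The edge $[j,j+1]$ becomes the edge
$[n-j,n+1-j]$, and the field $i_j$ now sits at the vertex $n+1-j$. Since
$Y$ is symmetric in the pairs $(i_j,u_j)$, the result is
\eqref{eq:polygon} for the word
$R(\bar\psi_0)V_{i_1}\cdots V_{i_n}R(\bar\psi_n)=w^*$.
\end{proof}

\subsection{Density}

\begin{proposition}\label{prop:density}
A vector $\Xi\in\Hh$ that is orthogonal to $\Lambda(R(\psi)V_iR(\chi))$ for
all $i\in\mathcal P$ and $\psi,\chi\in C_c^\infty(\R)$ lies in $\Hv$.
Consequently $\Lambda(\mathfrak A)$ is dense in $\Hh$.
\end{proposition}

\begin{proof}
By \eqref{eq:triangle}, since $\psi$ and $\chi$ are arbitrary,
\[
 \int_\R I(x,y,\ell)\,\langle\Xi(x),e^{-hQ}X_i\Omega\rangle\,dx=0
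 \qquad\text{for all }y,\ell .
\]
Here the integral converges absolutely and is continuous in $(y,\ell)$, by
the norm formula in \eqref{eq:stateop}. The parameters
$\alpha=e^{(\ell-y)/2}$ and $\gamma=e^{-(\ell+y)/2}$ range independently
over $(0,\infty)$. In these terms $h=\alpha e^{-x/2}$,
$h'=\alpha^{-1}e^{-x/2}$ and $h''=\gamma e^{x/2}$. For fixed $\alpha$, the
integral is thus a Laplace transform in the variable $e^{x/2}$, evaluated
at $2\gamma$. It follows that
$\langle\Xi(x),e^{-\alpha e^{-x/2}Q}X_i\Omega\rangle=0$ for almost every
$x$. Choose one null set for all rational $\alpha$ and all $i$. Continuity
in $\alpha$ and \eqref{eq:stateop} give $\Xi(x)\in\C\Omega$ off that set.
Finally, the vectors $\Lambda(R(\psi))=\psi\otimes\Omega$ are dense in $\Hv$.
\end{proof}

\section{The trace and the commutant}\label{sec:trace}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2), (3) and (5)]
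For $w,w'\in\mathfrak A$, Proposition~\ref{prop:reflection} gives
\[
 w\Lambda(w')=\Lambda(ww')=\mathscr J\Lambda(w'^*w^*)
 =\mathscr Jw'^*\mathscr J\,\Lambda(w).
\]
If $\Lambda(w)=0$, then $w$ vanishes on a dense subspace, so $w=0$. Hence
$\langle\Lambda(w),\Lambda(w')\rangle$ is an inner product on
$\mathfrak A$, with completion $\Hh$. Left multiplication by $w$ is the
bounded operator $w$, and its adjoint is left multiplication by $w^*$.
The involution is isometric and extends to $\mathscr J$. Products are
total, since the $R(\psi)$ have no common kernel. Thus $\mathfrak A$ is a
Hilbert algebra, and its left von Neumann algebra is $\mathfrak A''=M$.

By Section~\ref{sub:vN}, $M'=\mathscr JM\mathscr J$. There is also a
faithful normal semifinite trace $\tau$ for which $\Lambda$ identifies
$L^2(M,\tau)$ with $\Hh$ and $\mathscr J$ with the adjoint map. The
spectral projections of $H_R$ and $H_L$ lie in $M_R$ and $M_L=M_R'$
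respectively, so they commute. This proves (2).

Consider the measure $\mu'(\Delta)=\tau(\ind_\Delta(S))$. For each
$\psi\in C_c^\infty(\R)$ and each Borel set $\Delta$,
\[
 \int_\Delta|\widehat\psi|^2\,d\mu'
 =\|\ind_\Delta(S)\Lambda(R(\psi))\|^2=\int_\Delta|\widehat\psi|^2\,d\mu .
\]
Countably many sets $\{\widehat\psi\ne0\}$ cover $(0,\infty)$, so
$\mu'=\mu$. As $U^*H_RU=E(S)$, this completes (3).

For $f\in L^2(\mu)\cap L^\infty(\mu)$, the $L^2(M,\tau)$ vector of $f(S)$
is $\check f\otimes\Omega$. Indeed, both depend isometrically on
$f\in L^2(\mu)$, and they agree on the dense set of functions
$\widehat\psi$. Hence
\begin{equation}\label{eq:L2A}
 L^2(A,\tau)=\Hv ,
\end{equation}
and $\xi_\beta$ is the vector of $e^{-\beta E(S)}$. For positive $y\in M$,
traciality and normality now give
\[
 \langle\xi_\beta,y\xi_\beta\rangle
 =\tau\bigl(y^{1/2}e^{-2\beta E(S)}y^{1/2}\bigr)\uparrow\tau(y)
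 \qquad(\beta\downarrow0).
\]
This is (5).
\end{proof}

\section{Maximal injectivity and the boundary factors}\label{sec:injective}

\subsection{A positive commutator}

Fix a cutoff $n>0$ and let $e=\ind_{(0,n)}(S)\in A$, so that
$\tau(e)<\infty$. The operators $Le$ and $W^me$, $m\ge1$, are bounded, the
latter by Lemma~\ref{lem:heat}. So is $ke$, where $k=-\ii\partial_x$,
because $k^2\le2L$ as forms.

\begin{lemma}\label{lem:commutator}
We have $eWe=\ii[Le,eke]$.
\end{lemma}

\begin{proof}
Let $\Psi\in e\Hh$. Both $L\Psi$ and $W\Psi$ belong to $\Hh$, so
$\Psi\in D(k^2)$ and $L\Psi=\frac12k^2\Psi+W\Psi$. The kinetic terms cancel
in the commutator, leaving
\[
 \ii\bigl(\langle L\Psi,k\Psi\rangle-\langle k\Psi,L\Psi\rangle\bigr)
 =2\operatorname{Re}\langle W\Psi,\partial_x\Psi\rangle
 =\langle\Psi,W\Psi\rangle .
\]
The last step is integration by parts at fixed momenta, using
$\partial_xW=-W$. There are no boundary terms, since $W|\Psi|^2$ and its
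derivative are integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
Let $N$ be injective, with $A\subset N\subset M$. The projections $e$
increase to $1$ as $n\to\infty$, so $\tau$ is semifinite on $N$. By
injectivity, $\E_N:M\to N$ extends to a unital completely positive map
$\E:B(\Hh)\to N$. This is an $N$-bimodule map. Lemma~\ref{lem:commutator}
gives
\[
 \E(eWe)=\ii\,[Le,\E(eke)].
\]
The left side is positive. The right side is a commutator in $eNe$, on
which $\tau$ is a finite faithful trace. Hence $\E(eWe)=0$. For $m\ge1$ and
$\delta>0$ we have $2W^m\le\delta^{-1}W+\delta W^{2m-1}$. Compress by $e$,
apply $\E$, and let $\delta\downarrow0$. This gives $\E(eW^me)=0$ for every
$m\ge1$.

Take $i\in\mathcal P$ and an integer $r>\lambda_i$. By \eqref{eq:field},
\[
 \pm\,eV_ie\le Ct^{-\lambda_i}\,e(1+tW)^{2r}e\qquad\text{for all }t>0 .
\]
Expand the power and apply $\E$. Only the constant term survives, so
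$\pm\E_N(eV_ie)\le Ct^{-\lambda_i}e$. Letting $t\to\infty$ gives
\[
 \E_N(eV_ie)=0 .
\]

For $w=R(\psi)V_iR(\chi)$ it follows that
$e\E_N(w)e=R(\psi)\E_N(eV_ie)R(\chi)=0$. The cutoff is arbitrary, so
$\E_N(w)=0$. Thus $L^2(N)$ is orthogonal to every such $\Lambda(w)$.
Proposition~\ref{prop:density} and \eqref{eq:L2A} give
$L^2(N)\subset L^2(A)$. For $y\in N$ we conclude that $ye=\E_A(ye)\in A$,
and letting $n\to\infty$ gives $y\in A$.
\end{proof}

\subsection{Factoriality, type and finite corners}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4) and (6)]
Let $z$ be a central projection of $M$. Together with $A$ it generates an
abelian, hence injective, algebra. By Theorem~\ref{thm:maximal},
$z=\ind_\Delta(S)$ for some Borel set $\Delta$. Suppose that $z\ne0,1$.
For large $n$ the functions $f=\ind_{(0,n)\cap\Delta}$ and
$g=\ind_{(0,n)\setminus\Delta}$ are both nonzero in $L^2(\mu)$.

Choose a species $a$ and put $d=d_a$. Let
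$V=(2e^{-x})^d(a^*(g_a)+a(g_a))$ be its elementary primary. Centrality
gives $g(S)Vf(S)=0$. The range of $f(S)$ contains $\check f\otimes\Omega$.
The range of $g(S)$ contains the one-particle vectors
$\check g(x-\log\frac{p+2}2)\varphi(p)$ of species $a$, for
$\varphi\in C_c(\R_+)$. Pairing these vectors through $V$, we get
\[
 \int_\R e^{-dx}\check f(x)\,\check g\Bigl(x-\log\frac{p+2}2\Bigr)dx=0
 \qquad\text{for almost every }p>0 .
\]
By Lemma~\ref{lem:heat}, $e^{-dx}\check f\in L^2(\R)$. The integral is
therefore continuous in $p\ge0$, and it vanishes at $p=0$. Its value there
is the integral of the strictly positive kernel \eqref{eq:gamma} against
$f(s)g(s')\,d\mu(s)\,d\mu(s')$; Fubini applies because
$|\zeta_s|\le\zeta_0$. This is a contradiction, so $M$ is a factor.

In particular $M\ne A$, and Theorem~\ref{thm:maximal} shows that $M$ is not
injective. It is therefore not of type I. A faithful normal semifinite
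trace on a factor is unique up to a positive scalar, and $\tau(1)=\infty$.
Hence $M$ has type $\mathrm{II}_\infty$.

Let $p\in M$ be a nonzero projection of finite trace. Then $pMp$ is a type
$\mathrm{II}_1$ factor, and $M\cong pMp\,\bar\otimes\,B(\ell^2)$ because
$\Hh$ is separable. If $pMp$ were hyperfinite, it would be injective, and
so would $M$. Thus $pMp$ is not hyperfinite. Conjugation by $U$ and by $J$
transfers all these statements to $M_R$ and $M_L$.
\end{proof}

\end{document}
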